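# A short proof of the propagation of Gevrey regularity for the Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Xu proved that the spatially homogeneous Landau equation, for hard potentials or Maxwellian molecules, propagates Gevrey regularity of every order $\sigma>1$. We give a short, self-contained proof. A pointwise inequality for $|D^kf|^2$ integrates to one scalar recurrence, which is solved by a telescoping sum. The proof covers every dimension $n\ge2$ and includes the analytic case $\sigma=1$. The same recurrence gives bounds that are uniform for all times, and analytic smoothing.

## 1. Introduction

Let $n\ge 2$, $\gamma\in[0,1]$ and $\Pi(z)=\mathrm{Id}-z\otimes z/|z|^2$. Put
$$
a(z)=|z|^{\gamma+2}\,\Pi(z),\qquad c(z)=\sum_{i,j}\partial_i\partial_ja_{ij}(z)=-(n-1)(n+\gamma)|z|^\gamma .
$$
The spatially homogeneous Landau equation for a density $f(t,v)\ge0$, $v\in\mathbb R^n$, is
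$$
\partial_tf=\bar a:D^2f-\bar c\,f,\qquad \bar a=a*f,\quad \bar c=c*f,\qquad f(0)=f_0. \tag{1}
$$
A *solution* is a nonnegative function, continuous from $[0,\infty)$ into $\mathcal D'(\mathbb R^n)$, such that on $(0,\infty)\times\mathbb R^n$ the matrix $\bar a$ is locally integrable and (1) holds in distributions. As in [1], solutions are understood to obey
$$
\int f(t)=M_0,\qquad \frac12\int|v|^2f(t)\le E_0,\qquad \int f(t)\log f(t)\le H_0, \tag{2}
$$
where $M_0,E_0,H_0$ are the mass, energy and entropy of $f_0$, assumed finite. We take $M_0>0$, since otherwise $f=0$.

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^n)$, and set
$$
\langle v\rangle=(1+|v|^2)^{1/2},\qquad w=\langle v\rangle^\gamma,\qquad \|g\|_w=\|\sqrt w\,g\|.
$$
The regularity hypothesis of [1] is that $f\in L^\infty_{loc}([0,\infty);H^m)\cap L^2_{loc}([0,\infty);H^{m+1}_\gamma)$ for all $m$. In our notation it reads
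$$
\sup_{0\le t\le T}\|\partial^\alpha f(t)\|+\int_0^T\|\partial^\alpha f(t)\|_w^2\,dt<\infty\qquad\text{for all }\alpha\text{ and all }T<\infty. \tag{3}
$$

**Theorem 1.** *Let $\sigma\ge1$ and let $f$ be a solution satisfying (3). Suppose that $\|\partial^\alpha f_0\|\le B^{|\alpha|+1}(|\alpha|!)^\sigma$ for all $\alpha$. Then for every $T>0$ there is a constant $K$ such that*
$$
\sup_{0\le t\le T}\|\partial^\alpha f(t)\|\le K^{|\alpha|+1}(|\alpha|!)^\sigma\qquad\text{for all }\alpha .
$$

### Previous results

For $\sigma>1$, Theorem 1 is the main theorem of Chen, Li and Xu [1], whose proof is written for $n=3$. The underlying existence, ellipticity and $C^\infty$ theory for hard potentials is due to Desvillettes and Villani [4].

Using the scheme of [1], Chen, Li and Xu went on to prove Gevrey smoothing [2] and analytic smoothing [3] at positive times. Fournier and Heydecker [6] extended analyticity to all nondegenerate weak solutions for hard potentials, using [3] as an input. Stronger smoothing is known for $\gamma=0$ [8] and near equilibrium [7]. For large data and the whole range $\gamma\in[0,1]$, the scheme of [1–3] is the simplest previous method I know.

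### What is new

The contribution is the proof. From [1] it keeps the norms used in the induction and the splitting of the kernel into a near and a far part. It simplifies each of the three main components of that argument.

1. **Coefficients.** The earlier proofs need factorial bounds on all derivatives of $a$. They also need a Gevrey cutoff [1, 2], or a cutoff depending on the order of differentiation [3]. We use one ordinary cutoff and differentiate the kernel at most $n+3$ times.

2. **Energy estimate.** In [1–3], four integrations by parts are arranged to cancel the growth of $\bar a$ and $D\bar a$. We absorb $D\bar a$ pointwise, using the square root of $a$. The remaining second-order term is discarded because $\bar c\le0$.

3. **Induction.** In [1–3], five groups of terms are estimated separately, with the help of two summation inequalities over multi-indices. By working with the full tensor $D^kf$, we obtain the single recurrence (8). It closes because $\sum_{j\ge0}\frac1{(j+1)(j+2)}=1$.

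The pointwise argument is Bernstein's classical method, and Lemma 2(ii) is a weighted form of Oleinik's inequality [10, §1.7]. Feng and Wang [5] use a similar absorption to bound derivatives of $\log f$ in the Coulomb case. The square root of $a$ is standard in probabilistic work such as [6].

Sections 2 and 3 contain the whole proof of Theorem 1. They quote no estimate for the Landau equation, and they reprove the ellipticity bound of [4, Proposition 4]. Section 4 is a supplement. It shows that $K$ can be taken independent of $T$, and it recovers analytic smoothing.

## 2. The coefficients

We write $D^kg=(\partial_Ig)_{I\in\{1,\dots,n\}^k}$ for the tensor of all derivatives $\partial_I g=\partial_{i_1}\cdots\partial_{i_k}g$. The symbol $|\cdot|$ denotes the Euclidean norm of a tensor. Put
$$
F_k=|D^kf|,\qquad p_0=1,\qquad p_k(t)=\max\{1,\|F_0(t)\|,\dots,\|F_{k-1}(t)\|\}.
$$
Fix $T$. The constants $C$ and $\kappa$ below depend only on $n,\gamma,M_0,E_0$ and $\sup_{[0,T]}\|f\|$. In particular, they never depend on the order of differentiation. Fix also a smooth function $0\le\chi\le1$, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$.

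Let $\mu(t)=\int\langle v\rangle^{\gamma+2}f(t)\,dv$. Since $\operatorname{tr}\bar a=(n-1)|\cdot|^{\gamma+2}*f$ is locally integrable, $\mu\in L^1_{loc}(0,\infty)$. The mass and energy bounds, the homogeneity of $a$, and $\gamma\le1$ give
$$
w*f\le Cw,\qquad |D\bar a|\le C\langle v\rangle w,\qquad |\bar a|\le C\big(\langle v\rangle^2w+\mu(t)\big). \tag{4}
$$

**Lemma 2.** *There are $\kappa,C>0$ such that, for almost every $t\in(0,T)$ and every $v$:*

(i) $\bar a\,\xi\cdot\xi\ge\kappa w|\xi|^2$ *for every vector $\xi$;*

(ii) $|\partial_l\bar a:X|^2\le Cw\operatorname{tr}(X\bar aX)$ *for every symmetric matrix $X$ and $1\le l\le n$;*

(iii) $|D^{j+2}\bar a|+|D^j\bar c|\le Cw\,p_j$ *for every $j\ge0$.*

*Proof.* (i) Let $|\xi|=1$ and let $\ell$ be the line $v+\mathbb R\xi$. Then
$$
\bar a(v)\xi\cdot\xi=\int|v-u|^\gamma\operatorname{dist}(u,\ell)^2f(u)\,du .
$$
Choose $r$ with $2E_0/r^2\le M_0/4$, so that the ball $B_r=\{|u|\le r\}$ carries mass at least $3M_0/4$. The tube $U=\{u\in B_r:\operatorname{dist}(u,\ell)<\varepsilon\}$ has volume at most $Cr\varepsilon^{n-1}$. Hence
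$$
\int_Uf\le|U|^{1/2}\|f\|\le M_0/4 \tag{5}
$$
for a small $\varepsilon$ independent of $t,v,\xi$. So $B_r\setminus U$ carries mass at least $M_0/2$. On this set $\operatorname{dist}(u,\ell)\ge\varepsilon$ and $|v-u|\ge\max(\varepsilon,|v|-r)\ge\langle v\rangle/C$. This proves (i).

(ii) We have $a=q^2$, where $q(z)=|z|^{1+\gamma/2}\Pi(z)$ is symmetric. By homogeneity, $|\partial_lq|^2\le Cw$. Thus, away from the origin,
$$
|\partial_la:X|=2\,|\operatorname{tr}\big((\partial_lq)\,qX\big)|\le C\sqrt w\,|qX|=C\sqrt{w\operatorname{tr}(XaX)} .
$$
Convolve with $f\ge0$, apply the Cauchy–Schwarz inequality, and use $w*f\le Cw$.

(iii) Since $\bar c=\sum_{l,m}\partial_l\partial_m\bar a_{lm}$, it suffices to bound $D^{j+2}\bar a$. The case $j=0$ follows from $|D^2a|\le Cw$ and (4). For $j\ge1$, write $a=a_0+a_1$ with $a_0=\chi a$.

We have $a_0\in H^3$. Indeed, $D^3a=O(|z|^{\gamma-1})$ is locally square integrable if $\gamma>0$, and $a$ is a polynomial if $\gamma=0$. Therefore
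$$
|D^{j+2}(a_0*f)|\le\|D^3a_0\|\,\|F_{j-1}\|\le Cp_j .
$$
The kernel $a_1$ is smooth, and $|D^{i+2}a_1(z)|\le C\langle z\rangle^{\gamma-i}$ for $0\le i\le n+1$. In particular $D^{n+3}a_1\in L^2$. Therefore
$$
|D^{j+2}(a_1*f)|\le
\begin{cases}
C\,w*f\le Cw, & j\le n,\\[2pt]
\|D^{n+3}a_1\|\,\|F_{j-n-1}\|\le Cp_j, & j>n.
\end{cases}
$$
Since $w\ge1$ and $p_j\ge1$, (iii) follows. ∎

## 3. Proof of Theorem 1

We first record two routine facts. By (3) and Sobolev embedding, each $D^kf$ is bounded on $[0,T]\times\mathbb R^n$. By (1), (4) and Lemma 2(iii), its time derivative is locally integrable for $t>0$. The computations in Step 1 are therefore valid almost everywhere.

Also, $f\in C([0,T];H^m)$ for every $m$. Indeed, $\int_{|v|>\rho}f^2\le 2E_0\rho^{-2}\sup f$, so weak continuity and Rellich's theorem give continuity in $L^2$. Interpolation with (3) gives the rest.

### Step 1. A pointwise inequality

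Let
$$
L=\partial_t-\bar a:D^2,\qquad \Gamma_k=\sum_{I\in\{1,\dots,n\}^k}\bar a\,\nabla\partial_If\cdot\nabla\partial_If .
$$
The chain rule and Lemma 2(i) give
$$
L(F_k^2)+2\Gamma_k=2\,D^kf\cdot LD^kf,\qquad \Gamma_k\ge\kappa wF_{k+1}^2 .
$$
By the product rule, $D^k(gh)$ is a sum of $2^k$ tensors, of which $\binom ki$ equal $D^ig\otimes D^{k-i}h$ up to a permutation of indices. Permutations preserve the norm, so applying $D^k$ to (1) yields
$$
|LD^kf|\le\sum_{i=1}^k\binom ki\,\big|D^i\bar a:D^2(D^{k-i}f)\big|+\sum_{j=0}^k\binom kj\,|D^j\bar c|\,F_{k-j}.
$$
Here the colon contracts the two matrix indices of $\bar a$ with those of $D^2$.

For the term $i=1$, apply Lemma 2(ii) to the Hessians $X_J=D^2\partial_Jf$, $J\in\{1,\dots,n\}^{k-1}$. Since $\sum_J\operatorname{tr}(X_J\bar aX_J)=\Gamma_k$, this term is at most $Ck\sqrt{w\Gamma_k}$.

For all other terms, use Lemma 2(iii), writing $i=j+2$ in the first sum. Pascal's rule gives $\binom k{j+2}+\binom kj\le\binom{k+2}{j+2}$, so
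$$
|LD^kf|\le Ck\sqrt{w\Gamma_k}+Cw\sum_{j=0}^k\binom{k+2}{j+2}p_jF_{k-j}.
$$
Now $2CkF_k\sqrt{w\Gamma_k}\le\Gamma_k+C^2k^2wF_k^2$. Because $k^2\le2\binom{k+2}2$, the last term can be included in the term $j=0$ below. For every $k\ge0$ we obtain
$$
L(F_k^2)+\kappa wF_{k+1}^2\le CwF_k\sum_{j=0}^k\binom{k+2}{j+2}p_jF_{k-j}. \tag{6}
$$

### Step 2. Integration

Let $\chi_\rho(v)=\chi(v/\rho)$ with $\rho\ge1$. Moving the derivatives off $F_k^2$ gives
$$
\int\chi_\rho\,\bar a:D^2(F_k^2)\,dv=\int F_k^2\,\big(\chi_\rho\bar c+2\nabla\chi_\rho\cdot\operatorname{div}\bar a+\bar a:D^2\chi_\rho\big)\,dv .
$$
The first term in the bracket is nonpositive. The other two vanish outside $\rho\le|v|\le2\rho$, and by (4) they are bounded by $C(w+\mu(t))$. By (3) and dominated convergence, their contribution tends to zero in $L^1_{loc}(0,T)$ as $\rho\to\infty$.

Integrating (6) against $\chi_\rho$ and letting $\rho\to\infty$, we thus get
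$$
\frac d{dt}\|F_k\|^2+\kappa\|F_{k+1}\|_w^2\le C\,\|F_k\|_w\sum_{j=0}^k\binom{k+2}{j+2}p_j\,\|F_{k-j}\|_w \tag{7}
$$
in distributions on $(0,T)$. Define
$$
Z_k^2=\max\Big\{\sup_{[0,T]}p_k^2,\ \int_0^T\|F_k\|_w^2\,dt\Big\}.
$$
These numbers are finite by (3), and $Z_0\ge1$. Integrate (7) in time and use the Cauchy–Schwarz inequality. Since $p_{k+1}=\max(p_k,\|F_k\|)$ and $p_k^2\le Z_0Z_k^2$, we find a constant $C_*$, independent of $k$, such that
$$
Z_{k+1}^2\le C_*\|D^kf_0\|^2+C_*Z_k\sum_{j=0}^k\binom{k+2}{j+2}Z_jZ_{k-j}. \tag{8}
$$

### Step 3. Solving the recurrence

Set
$$
A=\max(Z_0,B),\qquad R=\max\big(\sqrt n\,B,\sqrt{3C_*A}\,\big),\qquad m_k=R^k(k!)^\sigma .
$$
The tensor $D^kf_0$ has $n^k$ entries, so $\|D^kf_0\|\le Am_k$. Since $\sigma\ge1$, we have $\binom kjm_jm_{k-j}=\binom kj^{1-\sigma}m_k\le m_k$. Hence
$$
\sum_{j=0}^k\binom{k+2}{j+2}m_jm_{k-j}\le m_k\sum_{j=0}^k\frac{(k+1)(k+2)}{(j+1)(j+2)}=(k+1)^2m_k .
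$$
We claim that $Z_k\le Am_k$ for all $k$. This holds for $k=0$. If it holds up to $k$, then (8) and $A\ge1$ give
$$
Z_{k+1}^2\le C_*A^2m_k^2+C_*A^3(k+1)^2m_k^2\le A^2R^2(k+1)^2m_k^2\le A^2m_{k+1}^2 ,
$$
which proves the claim.

Finally, let $|\alpha|=k$ and $t\le T$. Since $k+1\le2^k$,
$$
\|\partial^\alpha f(t)\|\le\|F_k(t)\|\le Z_{k+1}\le Am_{k+1}\le(2^\sigma AR)^{k+1}(k!)^\sigma .
$$
This proves Theorem 1. ∎

## 4. Supplement: uniformity in time and analytic smoothing

Integrating (7) against a time weight gives two further statements. Part (b) is a quantitative form of the analytic smoothing first proved in [3].

**Theorem 3.** *Let $f$ be a solution satisfying (3).*

(a) *In Theorem 1, $K$ can be chosen to depend only on $n,\gamma,\sigma,M_0,E_0,H_0$ and $B$. In particular, it is independent of $T$.*

(b) *With no Gevrey assumption on $f_0$, there is a constant $K$, depending only on $n,\gamma,M_0,E_0,H_0$ and $\|f_0\|$, such that*
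$$
\|\partial^\alpha f(t)\|\le K^{|\alpha|+1}\,|\alpha|!\,\min(t,1)^{-|\alpha|/2}\qquad\text{for all }t>0\text{ and all }\alpha .
$$

*Proof.* **The constants in (7).** The quantity $\sup_{[0,T]}\|f\|$ entered these constants only through (5), where the entropy can replace it. The inequality $-x\log x\le\lambda x+e^{-\lambda}$, with $\lambda=|v|^2$, gives
$$
\int f\log_+f\le\Lambda:=H_0+2E_0+\pi^{n/2}.
$$
Hence $\int_Uf\le N|U|+\Lambda/\log N$ for every $N>1$. Choosing $N$ large and then $\varepsilon$ small gives $\int_Uf\le M_0/4$. So (7) holds with $\kappa$ and $C$ depending only on $n,\gamma,M_0,E_0,H_0$.

**The recurrence.** Let $\theta\equiv1$ in case (a), and $\theta(t)=\min(t,1)$ in case (b). Put $\theta_0=1$ and $\theta_{k+1}=\theta^k$, with $\theta^0\equiv1$. Redefine
$$
Z_k^2=\sup_{0\le t\le T}\max\Big\{\theta_k(t)p_k(t)^2,\ \int_0^te^{s-t}\theta_k(s)\|F_k(s)\|_w^2\,ds\Big\}.
$$
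Multiply (7), at time $s$, by $e^{s-t}\theta(s)^k$, and integrate over $(0,t)$. The derivative of this weight is at most $(k+1)e^{s-t}\theta_k(s)$. It therefore contributes at most
$$
(k+1)Z_k^2\le\tbinom{k+2}2Z_0Z_k^2,
$$
which has the form of the term $j=0$ in (8). Moreover, $\theta^k\le(\theta_k\theta_j\theta_{k-j})^{1/2}$ and $\theta_{k+1}\le\theta_k$. Thus (8) holds for the new $Z_k$, with $C_*$ independent of $T$ and with $\|D^kf_0\|^2$ replaced by $\theta(0)^k\|D^kf_0\|^2$.

In case (b) this data term vanishes for $k\ge1$, so we may take $\sigma=1$ and $B=\|f_0\|$. In both cases, Step 3 yields
$$
\theta(t)^{k/2}\|F_k(t)\|\le Z_{k+1}\le(2^\sigma AR)^{k+1}(k!)^\sigma\qquad(t\le T).
$$
It remains to bound $Z_0$ independently of $T$.

**The starting value.** Splitting Plancherel's integral at $|\xi|=\delta^{-1/2}$ gives Nash's inequality [9] in the form
$$
\|g\|^2\le\delta\|Dg\|^2+C_\delta\|g\|_{L^1}^2 .
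$$
Take $g=\sqrt w\,f$. Then $\|g\|_{L^1}\le M_0+2E_0$ and $|Dg|\le\sqrt w\,(F_1+f)$. For $\delta\le1/4$ it follows that
$$
\|f\|_w^2\le4\delta\|F_1\|_w^2+C'_\delta .
$$
For $k=0$, inequality (7) reads $\frac d{dt}\|f\|^2+\kappa\|F_1\|_w^2\le C\|f\|_w^2$. Choosing $\delta$ small, we obtain
$$
\frac d{dt}\|f\|^2+\|f\|^2+\|f\|_w^2\le C .
$$
Integration against $e^{s-t}$ gives $Z_0^2\le\|f_0\|^2+C$, independently of $T$. ∎
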